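\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\title{Almost Prime Points on Principal Homogeneous Spaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Nevo--Sarnak bounds for prime and almost prime
values of a polynomial on an orbit of an arithmetic group $\G(\Z)$ in a
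principal homogeneous space. The uniform lattice point count on which the known
proof rests is not needed. We weight the lattice points so that the mass of any
union of congruence classes is exactly one matrix coefficient, and estimate it
by the Cauchy--Schwarz inequality. The operator bound and the sieve that this
requires are proved in full. The admissible number of prime factors drops by a
factor greater than $\dim\G$. We also shorten the proof that matrices with prime
entries are Zariski dense among those of a suitable fixed determinant.
\end{abstract}

\section{Introduction}

\subsection*{1.A: Integral matrices of fixed determinant}

Fix integers $n\ge2$ and $m\ne0$, and let $V_{m,n}$ be the variety of $n\times n$
matrices of determinant $m$. Given a norm $|\ |$ on matrices, write $N_{m,n}(T)$
for the number of $x\in V_{m,n}(\Z)$ with $|x|\le T$. We are concerned with how
many of these give a polynomial a value with few prime factors. Prime values may
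have either sign. We write $\Omega(k)$ for the number of prime factors of $k$
counted with multiplicity, with $\Omega(0)=\infty$.

Let $\cO$ be a Zariski dense set of integral points of a variety $V$, and let $f$
be a polynomial with rational coefficients and integer values on $\cO$. One calls
$f$ \emph{weakly primitive} on $\cO$ if no prime divides all these values. The
\emph{saturation number} $r_0(\cO,f)$ is the least $r$ for which
$\{x\in\cO:\Omega(f(x))\le r\}$ is Zariski dense in $V$. For our varieties
$\bar\Q[V]$ is a unique factorization domain. As in [N-S] we assume throughout
that
\[
f=f_1\cdots f_t\quad\text{in }\Q[V],\qquad t\ge1,
\]
where the $f_j$ are irreducible and pairwise non-associate in $\bar\Q[V]$.

\begin{thm}\label{mat}
Let $f$ be weakly primitive on $V_{m,n}(\Z)$. Put $r=(8t+5)\,n\deg f$ if $n\ge3$,
and twice this if $n=2$. Then, as $T\to\infty$:
\begin{itemize}
\item[(i)] if the $f_j$ are integral on $V_{m,n}(\Z)$, they are simultaneously
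prime at $O(N_{m,n}(T)/(\log T)^t)$ of its points with $|x|\le T$;
\item[(ii)] $\Omega(f(x))\le r$ at $\gg N_{m,n}(T)/(\log T)^t$ of these points.
\end{itemize}
Moreover $r_0(V_{m,n}(\Z),f)\le r$.
\end{thm}

\begin{thm}\label{primemat}
The product of the $n^2$ entries is weakly primitive on $V_{m,n}(\Z)$ if and only
if $2^{n-1}\mid m$. For $n\ge3$, the matrices with prime entries are Zariski dense
in $V_{m,n}$ under exactly the same condition. The saturation number of the
product is then $n^2$.
\end{thm}

These results are due to Nevo and Sarnak [N-S, Theorems 1.1, 1.2, 1.4 and
Corollary 1.3], whose value of $r$ is at least $18t(n-1)^3\deg f$. They carry out
the proof of Theorem \ref{primemat} for $m=2^{n-1}$. Horesh and Nevo [H-N]
develop that method for a general class of hypersurfaces.

\subsection*{1.B: Orbits in principal homogeneous spaces}

Theorem \ref{mat} is a case of the main theorem of [N-S], to which we now turn.
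Let $\G\subset GL_n$ be a connected, simply connected, almost $\Q$-simple group
of dimension $D$, and suppose that $G=\G(\R)$ has no compact factors. Let
$\Gamma=\G(\Z)$, with principal congruence subgroups $\Gamma(q)$. Take
$v\in\Z^n$ with trivial stabilizer and closed orbit $V=\G v$. For any norm
$\|\ \|$ on $n\times n$ real matrices put
\[
\cO=\Gamma v,\qquad \cO(T)=\{\gamma v:\gamma\in\Gamma,\ \|\gamma\|\le T\},\qquad
N_\cO(T)=|\cO(T)| .
\]

Two exponents enter the statement. The first is that of volume growth. By [G-W]
and [Ma] there are $a>0$ and $b\ge0$, independent of the norm, such that
\begin{equation}\label{volume}
\vol\{g\in G:\|g\|\le T\}\asymp T^a(\log T)^b\qquad(T\to\infty).
\end{equation}
The second is the integrability exponent $\sigma$. Let $\pi_q$ be the
representation of $G$ on the space $L^2_0(G/\Gamma(q))$ of functions of mean zero.
Then $\sigma$ is the infimum of the $s>2$ such that, for every $q$, the function
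$g\mapsto\langle\pi_q(g)\phi,\phi\rangle$ lies in $L^s(G)$ for a dense set of
$\phi$. It is finite by property $(\tau)$ (see [Co], [B-S], [Cl], and the summary
in [G-N2, \S1]).

\begin{thm}\label{upper}
If the $f_j$ are integral on $\cO$, then for $T\ge2$
\[
|\{x\in\cO(T): f_1(x),\dots,f_t(x)\text{ are all prime}\}|\ll
\frac{N_\cO(T)}{(\log T)^t}.
\]
\end{thm}

\begin{thm}\label{lower}
Let $f$ be weakly primitive on $\cO$, and put
\begin{equation}\label{r}
r=\frac{(8t+5)(D+1)\,\sigma\deg f}{2a}.
\end{equation}
Then as $T\to\infty$
\[
|\{x\in\cO(T):\Omega(f(x))\le r\}|\gg\frac{N_\cO(T)}{(\log T)^t}.
\]
\end{thm}

\begin{cor}\label{sat}
With $f$ and $r$ as in Theorem \ref{lower}, $r_0(\cO,f)\le r$.
\end{cor}

\begin{rems}\leavevmode
\begin{itemize}
\item[(i)] These statements contain Theorems 1.6 and 1.7 and Corollary 1.8 of
[N-S]. The condition there is $r>18t(D+1)^2n_e\deg f/a$, with $n_e$ the least even
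integer $\ge\sigma/2$, whereas \eqref{r} is at most $13t(D+1)n_e\deg f/a$.
\item[(ii)] Our hypotheses on $\G$ are those used in [N-S, \S3.1], where $G$ has
no compact factors and $\Gamma$ is irreducible. Irreducibility cannot be dropped.
Embed $SL_2\times SL_2$ so that $\|(g_1,g_2)\|\asymp\|g_1\|\,\|g_2\|^2$. Then
$\gamma_2=1$ for a positive proportion of the lattice points, and
$f=1+(g_2)_{11}$ violates Theorem \ref{upper}.
\end{itemize}
\end{rems}

The proof in [N-S], and its extension to symmetric varieties in [G-N2], start from
an asymptotic formula for the number of points of each coset of $\Gamma(q)$ in a
ball, uniform in $q$ (see also [G-N1]). To obtain it, one thickens the lattice
points by a neighbourhood that shrinks with $T$. This calls for a regularity
theorem for norm balls, a passage from $L^2$ bounds to pointwise bounds, and an
optimization of the size of the neighbourhood. The resulting errors are then added
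over the cosets.

The theorems above concern only orders of magnitude, so one may thicken by a
\emph{fixed} neighbourhood and never undo the thickening. All three steps then
disappear. In their place is the identity \eqref{identity}, which treats a whole
union of cosets at once and does not distinguish between compact and noncompact
quotients. It gives any level of distribution below $2/(\sigma(D+1))$, against
$1/(2n_e(D+1)^2)$ in [N-S, \S4]. This leaves enough room to replace the sieve
theorem quoted there by a short argument with Bonferroni's inequalities. A direct
operator estimate likewise replaces the spectral transfer principle and the
general Kunze--Stein theorem.

The individual devices have a history. Pairing bump functions on $G/\Gamma$ is the
classical way to count by mixing [D-R-S], [E-M]. Smooth weights were used in the
affine sieve of [B-G-S] by Liu and Sarnak [L-S] and by Kontorovich [Ko] in rank
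one (see also [H-K]), and in [N-S, \S6] for cocompact lattices. Those arguments go
through spectral expansions, and the last reaches the level $1/(\sigma D)$. Its
further refinement by a weighted sieve is not our subject. The first half of Lemma
\ref{gap} is Herz's argument [He]. The second half is the spectral radius argument
of [C-H-H], in the form for general exponents that appears in [S-W]. Section 2 is
the sieve of Hooley [Ho] as arranged by Ford and Halberstam [F-H], with a
convenient choice of parameters. Section 4 follows the plan of [N-S, \S4]. Our
contribution is to bring these together through \eqref{identity}.

Apart from \eqref{volume} and $\sigma<\infty$, which underlie the statement itself,
the proof of Theorems \ref{upper} and \ref{lower} quotes three classical results
beyond elementary prime number theory. They are the integrability of
Harish-Chandra's function $\Xi$, strong approximation, and the Lang--Weil
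estimates. Each is stated where it is used.

\section{An Elementary Sieve}

Let $t\ge1$ be an integer, and let $\delta$ be a multiplicative function on
squarefree integers with
\begin{equation}\label{dim}
0\le\delta(p)<1,\qquad \delta(p)=t/p+O(p^{-3/2}).
\end{equation}
By Mertens' theorem $W(z)=\prod_{p\le z}(1-\delta(p))$ is asymptotic to a positive
multiple of $(\log z)^{-t}$. Let $(a_k)_{k\in\Z}$ be a nonnegative sequence of
finite support, let $X>0$, and for squarefree $d$ put
\[
R(d)=\sum_{d\mid k}a_k-\delta(d)X .
\]
Let $S(z)$ be the sum of $a_k$ over the $k$ divisible by no prime $p\le z$.

\begin{prop}\label{sieve}
There is a constant $C$, depending only on $\delta$, such that for $z\ge2$
\[
\tfrac13W(z)X-R\le S(z)\le2W(z)X+R,\qquad R=\sum_{d\le Cz^{8t+5}}|R(d)| .
\]
\end{prop}

\begin{proof}
Since $W(y)/W(\sqrt y)\to2^{-t}$, we can fix $y_0\ge2$ such that this ratio is at
least $2^{-4t/3}$ for $y>y_0$. Put $z_j=z^{2^{-j}}$, and let $J\ge0$ be least with
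$z_J\le y_0$. Divide the primes up to $z$ into the blocks $(z_{j+1},z_j]$ for
$0\le j<J$ and a last block $[2,z_J]$. Let $W_j$ be the product of $1-\delta(p)$
over the $j$-th block, so that $W_j^{-3}\le2^{4t}$ for $j<J$.

For an integer $k$, let $\omega_j$ be the number of primes of the $j$-th block
dividing $k$, and let $\chi_j=\one_{\omega_j=0}$. For $j<J$ put
\[
\ell_j=4t+2j,\qquad u_j=\sum_{i\le\ell_j}(-1)^i\binom{\omega_j}{i},\qquad
e_j=\binom{\omega_j}{\ell_j+1}.
\]
For the last block put $u_J=\chi_J=\sum_i(-1)^i\binom{\omega_J}{i}$ and $e_J=0$. As
$\ell_j$ is even, Bonferroni's inequalities give $\chi_j\le u_j\le\chi_j+e_j$.
Replacing the $u_j$ by the $\chi_j$ one at a time, we get
\[
\Lambda^-:=\prod_ju_j-\sum_je_j\prod_{i\ne j}u_i\ \le\ \prod_j\chi_j\ \le\
\prod_ju_j=:\Lambda^+ .
\]

Now $\binom{\omega_j}{i}$ counts the divisors of $k$ that are products of $i$
distinct primes of the $j$-th block. Hence
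$\Lambda^\pm(k)=\sum_{d\mid k}\lambda_d^\pm$ with $d$ squarefree. We have
$|\lambda^\pm_d|\le1$, because the $d$ arising from $e_j\prod_{i\ne j}u_i$ are the
only ones with $\ell_j+1$ primes in the $j$-th block. Since
$\sum_{j\ge0}\ell_j2^{-j}=8t+4$, only $d\le Cz^{8t+5}$ occur, with
$C=\prod_{p\le y_0}p$. Therefore
\[
\Big|\sum_ka_k\Lambda^\pm(k)-X\,\E\Lambda^\pm\Big|\le R,
\]
where $\E$ is the expectation when the conditions $p\mid k$ are taken to be
independent events of probability $\delta(p)$.

From $2^i\binom\omega i\le3^\omega$ and $1+2x\le(1-x)^{-2}$ for $0\le x<1$ we
obtain, for $j<J$,
\[
\E e_j\le2^{-\ell_j-1}\,\E3^{\omega_j}\le2^{-\ell_j-1}W_j^{-2}\le2^{-2j-1}W_j .
\]
Thus $W_j\le\E u_j\le(1+2^{-2j-1})W_j$ for all $j$. The blocks are independent and
$\sum_{j\ge0}2^{-2j-1}=\frac23$. So $\E\Lambda^+\le e^{2/3}W(z)\le2W(z)$ and
$\E\Lambda^-\ge(1-\frac23)\prod_j\E u_j\ge\frac13W(z)$.
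\end{proof}

\section{Weighted Lattice Point Count}

Normalize Haar measure by $\vol(G/\Gamma)=1$, and let $K$ be a maximal compact
subgroup of $G$. We shall show that $N_\cO(T)\asymp T^a(\log T)^b$, and shall
compare the counts in Theorems \ref{upper} and \ref{lower} with
$T^a(\log T)^{b-t}$. Such estimates are unaffected by multiplying $T$ by a
constant, and hence by a change of norm. Passing to
$\max_{k,k'\in K}\|kxk'\|$, we may therefore assume that the norm is
bi-$K$-invariant. For large $T$ put
\[
B=\{g\in G:\|g\|\le T\},\qquad X=\vol B,\qquad\beta=\one_B/X .
\]
For a unitary representation $\pi$ of $G$ we write
$\pi(\beta)=\int\beta(g)\pi(g)\,dg$.

\subsection*{3.1 The operator norm}

Let $G=KAN$ be an Iwasawa decomposition and $\rho$ half the sum of the positive
roots, with multiplicities. Put $\psi(g)=e^{-\rho(H)}$ for $g\in Ke^HN$.
Harish-Chandra's function $\Xi(g)=\int_K\psi(gk)\,dk$ satisfies
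$\Xi(g^{-1})=\Xi(g)$ and lies in $L^s(G)$ for every $s>2$ (see [G-V, \S4.6]).

\begin{lem}\label{gap}
For every $\theta<1/\sigma$ we have $\|\pi_q(\beta)\|\ll_\theta X^{-\theta}$,
uniformly in $q$.
\end{lem}

\begin{proof}
Fix $s>\sigma$. We first treat the regular representation $\lambda$ on $L^2(G)$.
Since $\psi(xy)=\psi(x)\psi(y)$ for $y\in AN$, we have
$\int_K\psi(gky)\,dk=\Xi(g)\psi(y)$ for all $g,y\in G$. Both $\beta$ and
$\beta^*(g)=\beta(g^{-1})$ are bi-$K$-invariant, so
\[
\beta*\psi=\beta^**\psi=\Big(\int\beta\,\Xi\Big)\psi .
\]
Schur's test with the positive function $\psi$, followed by H\"older's inequality,
gives
\begin{equation}\label{herz}
\|\lambda(\beta)\|\le\int\beta\,\Xi\ll_\epsilon X^{-1/2+\epsilon}.
\end{equation}

Next let $\nu_\ell$ be the $\ell$-th convolution power of $\beta^**\beta$. It is a
probability density, and
$\|\nu_\ell\|_2\le\|\lambda(\beta)\|^{2\ell-2}\|\nu_1\|_2$. Let $\phi$ be a unit
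vector for which $\Phi(g)=\langle\pi_q(g)\phi,\phi\rangle$ lies in $L^s(G)$. Apply
Jensen's inequality, first to the spectral measure of the positive operator
$\pi_q(\nu_1)$ and then to $\nu_\ell$, and finish with Cauchy--Schwarz:
\[
\|\pi_q(\beta)\phi\|^{2\ell}\le\langle\pi_q(\nu_\ell)\phi,\phi\rangle
\le\Big(\int\nu_\ell\,|\Phi|^{s/2}\Big)^{2/s}\le\|\nu_\ell\|_2^{2/s}\,\|\Phi\|_s .
\]
Taking $2\ell$-th roots and letting $\ell\to\infty$ removes the factor
$\|\Phi\|_s$, and with it all dependence on $q$. Such $\phi$ are dense in the unit
sphere, so $\|\pi_q(\beta)\|\le\|\lambda(\beta)\|^{2/s}$. Combine this with
\eqref{herz}, and take $s$ close to $\sigma$.
\end{proof}

\subsection*{3.2 Unions of congruence classes}

Fix, once and for all, a compact neighbourhood $U$ of the identity in $G$ with
$U^{-1}U\cap\Gamma=\{1\}$. The sets $U\gamma$, $\gamma\in\Gamma$, are then
disjoint. For $\gamma\in\Gamma$ and $E\subset\Gamma$ define
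\[
w(\gamma)=\frac1{(\vol U)^2}\int_U\int_U\one_B(u\gamma u'^{-1})\,du\,du',\qquad
w(E)=\sum_{\gamma\in E}w(\gamma).
\]
As $U$ is compact, there is a constant $c\ge1$ independent of $T$ such that
\begin{equation}\label{sandwich}
\one_{\|\gamma\|\le T/c}\le w(\gamma)\le\one_{\|\gamma\|\le cT}.
\end{equation}

\begin{thm}\label{count}
Let $\theta<1/\sigma$. If $E\subset\Gamma$ is a union of $M$ cosets of $\Gamma(q)$,
then
\[
w(E)=\frac{M}{[\Gamma:\Gamma(q)]}\,X+O_\theta\big(M^{1/2}X^{1-\theta}\big),
\]
uniformly in $q$ and $E$.
\end{thm}

\begin{proof}
Give $G/\Gamma(q)$ the measure induced from $G$, of total mass
$[\Gamma:\Gamma(q)]$, and let $\pi$ be the representation of $G$ on
$L^2(G/\Gamma(q))$. Let $\phi$ and $\phi_E$ be the indicator functions of the images
of $U$ and $UE$. These images have measures $\vol U$ and $M\vol U$. Since $UE$ is
the disjoint union of the $U\gamma$ with $\gamma\in E$,
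\begin{equation}\label{identity}
X\langle\pi(\beta)\phi,\phi_E\rangle
=\int_U\int_B\one_{UE}(gu')\,dg\,du'
=\sum_{\gamma\in E}\int_U\vol(B\cap U\gamma u'^{-1})\,du'
=(\vol U)^2\,w(E).
\end{equation}
Split $\phi$ into a constant and a function of mean zero. The constant contributes
$XM(\vol U)^2/[\Gamma:\Gamma(q)]$ to the left side. The rest contributes at most
\[
X\|\pi_q(\beta)\|\,\|\phi\|_2\,\|\phi_E\|_2\ll X^{1-\theta}M^{1/2}
\]
in absolute value, by Lemma \ref{gap}.
\end{proof}

In particular $w(\Gamma)\sim X$. With \eqref{sandwich} and \eqref{volume} this gives
$N_\cO(T)\asymp X\asymp T^a(\log T)^b$.

\section{Local Densities and the Level of Distribution}

The orbit map $g\mapsto gv$ is an isomorphism $\G\to V$ over $\Q$. We use it to
regard $f$ and the $f_j$ as functions on $\G$, given by polynomials in the matrix
entries. Let $q_0$ be a common denominator for the coefficients of $f$.

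\subsection*{4.1 Reduction modulo $d$}

We need two facts. The first is strong approximation [P-R, Theorem 7.12]:
$\G(\Q)$ is dense in the group of finite adelic points of $\G$. Hence $\Gamma$ is
dense in $\widehat\Gamma=\prod_p\G(\Z_p)$.

The second is the pair of Lang--Weil estimates [L-W]. An affine variety of
dimension $e$ over $\F_p$ has $O(p^e)$ points, and it has $p^e+O(p^{e-1/2})$ points
if it is absolutely irreducible. The constants depend only on the number of
variables and on the number and degrees of the equations. Recall also that
dimension, smoothness and absolute irreducibility survive reduction modulo all
large primes. In particular, by Hensel's lemma and strong approximation,
$\Gamma/\Gamma(p)=\G(\F_p)$ for large $p$.

For squarefree $d$, the set $E_d=\{\gamma\in\Gamma:d\mid f(\gamma)\}$ is a union of
cosets of $\Gamma(dq_0)$. Let $M_d$ be their number, and put
$\delta(d)=M_d/[\Gamma:\Gamma(dq_0)]$.

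\begin{prop}\label{local}
If $f$ is weakly primitive on $\cO$, then $\delta$ is multiplicative and satisfies
\eqref{dim}. Moreover $M_d\ll_\epsilon d^{D-1+\epsilon}$.
\end{prop}

\begin{proof}
By strong approximation, $\delta(d)$ is the Haar probability that a point
$(g_p)\in\widehat\Gamma$ has $f(g_p)\in p\Z_p$ for all $p\mid d$. These conditions
concern different factors, so $\delta$ is multiplicative. Weak primitivity says that
$E_p\ne\Gamma$, that is, $\delta(p)<1$.

For large $p$, $\delta(p)$ is the proportion of $\G(\F_p)$ on which $f$ vanishes.
The $t$ hypersurfaces $f_j=0$ are absolutely irreducible of dimension $D-1$, and any
two meet in dimension at most $D-2$. So this proportion is $t/p+O(p^{-3/2})$.

Finally $[\Gamma:\Gamma(dq_0)]$ is a product of local indices. Hence
$M_d\ll\prod_{p\mid d}O(p^{D-1})\ll_\epsilon d^{D-1+\epsilon}$.
\end{proof}

\subsection*{4.2 Sifting the weights}

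Fix $\tau$ and $\theta$ with
\begin{equation}\label{level}
0<\tau<\frac2{\sigma(D+1)},\qquad\frac{\tau(D+1)}2<\theta<\frac1\sigma,
\end{equation}
and put $z=X^{\tau/(8t+5)}$. Let $f$ be weakly primitive, and take
$a_k=w(\{\gamma:f(\gamma)=k\})$ in Section 2. Then $R(d)=w(E_d)-\delta(d)X$. By
Theorem \ref{count} and Proposition \ref{local},
\[
\sum_{d\le CX^\tau}|R(d)|\ll X^{1-\theta}\sum_{d\le CX^\tau}d^{(D-1)/2+\epsilon}
\ll X^{1-\eta}
\]
for some $\eta>0$, if $\epsilon$ is small. Proposition \ref{sieve} now yields
\begin{equation}\label{sifted}
S(z)=w\big(\{\gamma:\text{no prime }p\le z\text{ divides }f(\gamma)\}\big)
\asymp\frac X{(\log X)^t}.
\end{equation}

\subsection*{4.3 Proofs of the theorems}

\begin{lem}\label{thin}
If $h\in\Q[\G]$ is not constant, then
$w(\{\gamma:h(\gamma)=k\})\ll_h X^{1-\tau}$, uniformly in $k\in\Z$.
\end{lem}

\begin{proof}
Choose a prime $p$ between $X^\tau$ and $2X^\tau$. For large $T$, the reduction of
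$\G$ modulo $p$ is absolutely irreducible and $h$ is not constant on it. So the
equation $h=k$ has $O(p^{D-1})$ solutions in $\G(\F_p)$, uniformly in $k$. By Theorem
\ref{count} and \eqref{level}, the corresponding cosets of $\Gamma(p)$ have total
weight $\ll X/p+p^{(D-1)/2}X^{1-\theta}\ll X^{1-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that $\|\gamma\|\le T/c$, so that $w(\gamma)=1$, and that all the
$f_j(\gamma)$ are prime. Assume first that $f$ is weakly primitive. Either $\gamma$
is counted in $S(z)$, or $|f_j(\gamma)|\le z$ for some $j$. By \eqref{sifted} and
Lemma \ref{thin}, the number of such $\gamma$ is
\[
\ll X(\log X)^{-t}+zX^{1-\tau}\ll X(\log X)^{-t}.
\]
If instead some prime $p$ divides every value of $f$, then $f_j(\gamma)=\pm p$ for
some $j$, and Lemma \ref{thin} alone suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By \eqref{sifted} and \eqref{sandwich}, there are $\gg X(\log X)^{-t}$ elements
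$\gamma$ with $\|\gamma\|\le cT$ for which $f(\gamma)$ has no prime factor $p\le z$.
For these, $0<|f(\gamma)|\ll T^{\deg f}$, while $z\gg T^{a\tau/(8t+5)}$. Hence
\[
\Omega(f(\gamma))\le\frac{(8t+5)\deg f}{a\tau}+o(1).
\]
If $\tau$ is close enough to $2/(\sigma(D+1))$ and $T$ is large, the right side is
less than $\lfloor r\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sat}]
If the points just found were not Zariski dense, a nonconstant $h\in\Q[\G]$ would
vanish on all of them. Their weight \eqref{sifted} would then be $O(X^{1-\tau})$ by
Lemma \ref{thin}, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mat}]
Let $\G=SL_n$ act on matrices by left multiplication. Here $D+1=n^2$ and $a=n^2-n$.
Also $\sigma\le2(n-1)$ for $n\ge3$ [D-R-S], and $\sigma\le4$ for $n=2$ by Selberg's
bound [Se]. So \eqref{r} is at most the $r$ of Theorem \ref{mat}. By Hermite's normal
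form, $V_{m,n}(\Z)$ is a finite union of $\Gamma$-orbits. On each orbit $\Gamma v$
we have $|\gamma v|\asymp\|\gamma\|$. Thus (i) follows from Theorem \ref{upper}.

For the other assertions we need one orbit on which $f$ is weakly primitive. As
$V_{m,n}\cong\G$ over $\Q$, strong approximation shows that $V_{m,n}(\Z)$ is dense in
$\prod_pV_{m,n}(\Z_p)$. We can therefore choose $v\in V_{m,n}(\Z)$ with $f(v)$ prime
to $m$. For $p\nmid m$, the orbit $\Gamma v$ is dense in
$SL_n(\Z_p)v=V_{m,n}(\Z_p)$, so it contains a point at which $p\nmid f$. Theorem
\ref{lower} and Corollary \ref{sat} now apply to $\Gamma v$.
\end{proof}

\section{Matrices with Prime Entries}

We prove Theorem \ref{primemat}. As in [N-S, \S5], we choose the last $n-1$ rows by
Dirichlet's theorem and the first row by the circle method. The difference is that
we keep the last rows congruent to one fixed matrix of signs. This makes it
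unnecessary to track powers of $2$ in the minors, and it handles every $m$ at once.

Two simple remarks will be used repeatedly. First, suppose that $y$ runs over a
Zariski dense subset of an affine space and that, for each $y$, $x$ runs over a
Zariski dense subset of another. Then the pairs $(x,y)$ are Zariski dense in the
product. Second, for odd $p$ the vectors with entries $\pm1$ span $\F_p^k$, so a
nonzero linear form cannot vanish on all of them.

\begin{lem}\label{rows}
Let $Q>0$ be even, and let $y_0$ be a $(k-1)\times k$ matrix with entries $\pm1$. The
matrices $y\equiv y_0\pmod Q$ that have prime entries, and have rank $k-1$ modulo
every prime $p\nmid Q$, are Zariski dense among all $(k-1)\times k$ matrices.
\end{lem}

\begin{proof}
The case $k=1$ is empty. For $k\ge2$ write $y=[y'\ \xi\ \eta]$ with columns $\xi$ and
$\eta$, and choose the transpose of $y'$ by induction. The linear form
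$L(\xi)=\det[y'\ \xi]$ is then nonzero modulo each $p\nmid Q$. By Dirichlet's theorem,
the vectors with prime entries in given reduced residue classes are Zariski dense.
Choose such a $\xi$ in the required class modulo $Q$, with $L(\xi)\ne0$. Then choose
such an $\eta$ in the required class modulo $Q$, with one further condition: modulo
each $p\nmid Q$ dividing $L(\xi)$, it is congruent to a vector of signs at which
$L\not\equiv0$. No $p\nmid Q$ divides both of the minors $L(\xi)$ and $L(\eta)$, and
each of the three choices ranges over a Zariski dense set.
\end{proof}

We quote the following form of Vinogradov's theorem ([Va]; see [H-N, \S2] for this
statement). Let $n\ge3$, and let $A_1,\dots,A_n,m$ be nonzero integers. Put
$\Delta=\gcd(A_1,\dots,A_n)$. Suppose that replacing any one $A_j$ by $m$ leaves this
gcd unchanged, and that $\sum A_j\equiv m\pmod{2\Delta}$. Then
\begin{equation}\label{linear}
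A_1s_1+\dots+A_ns_n=m
\end{equation}
has $\gg T^{n-1}(\log T)^{-n}$ solutions in primes with $|s_j|\le T$, for large $T$.
Both hypotheses clearly hold if \eqref{linear} is soluble in $p$-adic units for every
$p$.

\begin{proof}[Proof of Theorem \ref{primemat}]
If all entries of $x$ are odd, subtracting the first row from the others shows that
$2^{n-1}\mid\det x$. Weak primitivity and Zariski density each provide such an $x$ in
$V_{m,n}(\Z)$. So the condition is necessary.

Now let $2^{n-1}\mid m$. Let $y_0$ be the $(n-1)\times n$ matrix whose $(i,j)$ entry is
$-1$ for $j\le i$ and $1$ for $j>i$. Subtracting consecutive rows of $y_0$, we find that
for any row $s$
\[
\det\begin{pmatrix}s\\y_0\end{pmatrix}=\pm2^{n-2}(s_1+s_n).
\]
For every prime $p$, the even number $m/2^{n-2}$ is a sum of two integers prime to $p$.
So there is an integral row $s^{(p)}$, with entries prime to $p$, that makes this
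determinant equal to $m$. This proves weak primitivity.

Let $n\ge3$. Take $y$ from Lemma \ref{rows} with $Q=m^2$ and with all its maximal minors
nonzero. Such $y$ are still Zariski dense. The condition that $s$ and $y$ form a matrix
of determinant $m$ is an equation \eqref{linear}, and we check that it is soluble in
$p$-adic units. If $p\mid m$, its left side at $s^{(p)}$ is congruent to $m$ modulo
$m^2$. If $p\nmid m$, its left side is a nonzero form modulo the odd prime $p$, and so
takes a unit value at some vector of signs. In both cases the left side takes the value
$m$ times a unit at a vector of units. Dividing the vector by that unit gives a solution.

Thus \eqref{linear} has $\gg T^{n-1}(\log T)^{-n}$ prime solutions of size at most $T$.
A nonzero polynomial in $s_2,\dots,s_n$ has only $O(T^{n-2})$ integer zeros of that
size. So the resulting points $(s_2,\dots,s_n,y)$ are Zariski dense in affine space.
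These are coordinates on the dense open subset $A_1\ne0$ of $V_{m,n}$, which proves the
density of the prime matrices. Finally, if the product of the entries has fewer than
$n^2$ prime factors, then some entry is $\pm1$. This confines the matrix to a proper
subvariety, so the saturation number is $n^2$.
\end{proof}

\end{document}
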